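\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\GN}{\mathcal{G}_N}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
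\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\ad}{a^\dagger}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\form}{\mathrm{form}}
\newcommand{\Tmax}{T_{\max}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short derivation of 2D focusing dynamics]
{A short derivation of the focusing dynamics of 2D Bose gases up to the blow-up time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $N$ bosons in the plane with pair interaction $N^{2\beta-1}w(N^\beta\cdot)$, where $w$ has any sign and any size. For $\beta<3/2$, Bo{\ss}mann, Dietze and Nam proved that the cubic nonlinear Schr\"odinger equation describes the condensate until its blow-up time, and that Bogoliubov theory describes the many-body state in norm. We give a simpler proof, which applies to every $\beta>0$ and bounds the norm error by $N^{-1/6}(\log N)^{2/3}$. We apply one resolvent to the Bogoliubov state and check that the result solves the many-body equation up to an error that is small in norm. Duhamel's formula then gives the theorem.
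\end{abstract}

\maketitle

\section{Introduction}

In a Bose--Einstein condensate almost all particles share one wave function, and Bogoliubov's theory \cite{Bog} predicts that the few remaining ones move according to a quadratic Hamiltonian. If the particles attract each other strongly enough, the condensate collapses, as has been seen in the laboratory \cite{Donley}. Bo{\ss}mann, Dietze and Nam \cite{BDN} showed that in two dimensions both descriptions follow from the many-body Schr\"odinger equation at all times before the collapse. The purpose of this paper is to prove their theorem by a short and direct argument.

\subsection{Setting}
Let $\fH=L^2(\R^2)$ and let $\fH^N$ be its $N$-fold symmetric tensor power. We study the evolution $\Psi_N(t)=e^{-\ii tH_N}\Psi_{N,0}$ in $\fH^N$, where $N\ge2$, $\beta>0$ and
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N(-\Delta_j)+\frac1{N-1}\sum_{j<k}w_N(x_j-x_k),
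\qquad w_N(x)=N^{2\beta}w(N^\beta x).
\end{equation}
As $w_N$ tends to $b\delta$ with $b=\int w$, the condensate should solve the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
\ii\partial_t\varphi=\big(-\Delta+b|\varphi|^2-\mu\big)\varphi,
\qquad \mu(t)=\frac b2\int|\varphi(t)|^4,\qquad \varphi(0)=\varphi_0 .
\end{equation}
For normalized $\varphi_0\in H^1(\R^2)$ this equation has a unique maximal solution $\varphi\in C([0,\Tmax),H^1)$, whose $H^1$-norm diverges at $\Tmax$ if $\Tmax<\infty$ \cite[Chapter 4]{Caz}.

\subsection{Stability vs.\ instability}
Let $a^*$ be the largest constant for which $\frac{a^*}2\|g\|_{L^4}^4\le\|\nabla g\|_{L^2}^2\|g\|_{L^2}^2$ on $H^1(\R^2)$. All normalized solutions of \eqref{eq:NLS} are global when $b>-a^*$, and some blow up when $b<-a^*$ \cite{Wei}. The second case is called the instability regime. There the lowest energy per particle of $H_N$ tends to $-\infty$, so conservation of energy gives no useful bound on the kinetic energy of $\Psi_N(t)$. Such a bound is the usual way to control a singular interaction.

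\subsection{The derivation of NLS from many-body dynamics}
The subject began with \cite{Hepp,GV,Spohn}. Repulsive gases in two dimensions are treated in \cite{KSS,JLP}. For attractive gases, Chen--Holmer \cite{CH} and Jeblick--Pickl \cite{JP} derived the NLS in a trap, using the energy bound of \cite{LNR}. Nam--Napi\'orkowski \cite{NN19} removed the trap and obtained a norm approximation for $\beta<1$. Recently Reichmann \cite{Rei}, using \cite{JV}, reached all $\beta>0$ and some exponential scalings for spatially localized data. These results on attractive gases need a stability condition such as $\int|w_-|<a^*$, where $w_-=\min(w,0)$.

The work closest to ours is \cite{BDN}, which covers arbitrary $w$ and $\beta<3/2$. Its proof passes through an auxiliary evolution with a bounded number of excitations. The kinetic estimate for that evolution and its comparison with the Bogoliubov dynamics come from \cite{NN19}. Its comparison with the true dynamics is the main part of \cite{BDN}. There the square root of an interaction energy is commuted through the quadratic and cubic terms of the generator, and the resulting errors impose $\beta<3/2$.

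Our proof needs neither the auxiliary evolution nor this commutator expansion. We keep only the quadratic form bounds that underlie \cite{NN19}, and we prove them in full. The two comparisons are replaced by the resolvent computation in Section~\ref{sec:resolvent}. The restriction on $\beta$ then disappears. To our knowledge, the range $\beta\ge3/2$ had not been treated in the instability regime.

\section{Main results}

The hypotheses on the potential and on the initial data are those of \cite{BDN}.

\begin{assumption}\label{ass:w}
The function $w$ is real, even, bounded and compactly supported.
\end{assumption}

\subsection{Derivation of the NLS}
We write $\gamma^{(1)}_{\Psi}=\Tr_{2\to N}|\Psi\rangle\langle\Psi|$ for the one-body density matrix of $\Psi\in\fH^N$.

\begin{theorem}[Evolution of the condensate]\label{thm:1}
Let $\beta>0$, let $w$ satisfy Assumption~\ref{ass:w}, and let $\varphi_0\in H^4(\R^2)$ be normalized. Suppose that $\Psi_{N,0}\in\fH^N$ is normalized and that, for a constant $E_0$,
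\begin{equation}\label{eq:init1}
N\Tr\big((1-\Delta)\,q_0\gamma^{(1)}_{\Psi_{N,0}}q_0\big)\le E_0,
\qquad q_0=1-|\varphi_0\rangle\langle\varphi_0| .
\end{equation}
Then, for all $t\in[0,\Tmax)$ and $N\ge2$,
\begin{equation}\label{eq:thm1}
\Tr\Big|\gamma^{(1)}_{\Psi_N(t)}-|\varphi(t)\rangle\langle\varphi(t)|\Big|
\le C_t\big(N^{-\beta}+N^{-1/6}(\log N)^{2/3}\big).
\end{equation}
Here $t\mapsto C_t$ is continuous on $[0,\Tmax)$ and depends only on $w,\beta,\varphi_0,E_0$.
\end{theorem}

\subsection{Norm approximation}
For the finer statement, the condensate is described by the global $H^1$-solution $u=u_N$ of the Hartree equation
\begin{equation}\label{eq:Hartree}
\ii\partial_tu=hu,\qquad u(0)=\varphi_0,\qquad h=-\Delta+v-\mu_N,
\end{equation}
where $v=w_N*|u|^2$ and $\mu_N=\frac12\int v|u|^2$; see \cite[Corollary 6.1.2]{Caz}. Put $q(t)=1-|u(t)\rangle\langle u(t)|$.

Let $\cF=\bigoplus_{n\ge0}\fH^n$ be the bosonic Fock space and $\cF_\perp(t)\subset\cF$ the Fock space over $q(t)\fH$. We denote creation and annihilation operators by $\ad$ and $a$, and the second quantization of a one-body operator $X$ by $\dG(X)$. We set
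\[
\cN=\dG(1),\qquad \cT=\dG(-\Delta),\qquad \id^{\le m}=\id(\cN\le m),\qquad \id^{>m}=1-\id^{\le m},
\]
and $\cF^{\le m}=\id^{\le m}\cF$. The form domain of $\dG(1-\Delta)$ is called $\cQ$, and its dual is called $\cQ^*$.

Let $\widetilde K_1$ be the operator with kernel $u(x)w_N(x-y)\overline{u(y)}$, and let $\widetilde K_2$ be the function $u(x)w_N(x-y)u(y)$. With $K_1=q\widetilde K_1q$ and $K_2=(q\otimes q)\widetilde K_2$, the Bogoliubov Hamiltonian is
\[
\bH(t)=\dG(h+K_1)+\bK_2+\bK_2^*,\qquad
\bK_2=\frac12\iint K_2(x,y)\ad_x\ad_y\dd x\dd y .
\]
By \cite[Theorem 7]{LNS}, for fixed $N$ and $\Phi_0\in\cQ\cap\cF_\perp(0)$ the equation
\begin{equation}\label{eq:Bog}
\ii\partial_t\Phi=\bH\Phi\quad\text{in }\cQ^*,\qquad \Phi(0)=\Phi_0,
\end{equation}
has a unique solution in $C([0,\infty),\cF)\cap L^\infty_{\rm loc}([0,\infty),\cQ)$. Its norm is constant, and $\Phi(t)=(\phi^{(k)}(t))_{k\ge0}$ lies in $\cF_\perp(t)$.

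\begin{theorem}[Bogoliubov approximation]\label{thm:2}
Let $\beta$, $w$ and $\varphi_0$ be as in Theorem~\ref{thm:1}. Suppose that $\Phi_0\in\cF_\perp(0)$ satisfies
\begin{equation}\label{eq:init2}
\|\Phi_0\|=1,\qquad \langle\Phi_0,\dG(1-\Delta)\Phi_0\rangle\le E_0 .
\end{equation}
Define
\[
\Psi_N^{\rm Bog}(t)=\sum_{k=0}^N\frac{\ad(u(t))^{N-k}}{\sqrt{(N-k)!}}\,\phi^{(k)}(t),
\]
and take $\Psi_{N,0}=\Psi_N^{\rm Bog}(0)$. Then, for all $t\in[0,\Tmax)$ and $N\ge2$,
\begin{equation}\label{eq:thm2}
\big\|\Psi_N(t)-\Psi_N^{\rm Bog}(t)\big\|\le C_t\,N^{-1/6}(\log N)^{2/3},
\end{equation}
with $C_t$ as in Theorem~\ref{thm:1}.
\end{theorem}

These statements contain the two theorems of \cite{BDN}. In the arXiv version of that paper, for $\beta<3/2$, the error in \eqref{eq:thm2} is $N^{-\alpha}$ with $\alpha<\min(1/8,(3-2\beta)/16)$, and \eqref{eq:thm1} requires $\alpha<\beta/2$ in addition. Under the stability condition, every exponent below $1/6$ was obtained in \cite{Rei}.

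\begin{remark}\label{rem:exp}
The proof also covers $w_N=e^{2N^\kappa}w(e^{N^\kappa}\cdot)$ with $0<\kappa<1/4$. The right sides of \eqref{eq:thm1} and \eqref{eq:thm2} then become $C_tN^{-(1-4\kappa)/6}$. In the stable case, \cite{Rei} treats the same range of $\kappa$ with a better rate.
\end{remark}

\subsection*{Notation}
\begin{itemize}
\item From now on $T\in(0,\Tmax)$ is fixed and $t\in[0,T]$. We mostly omit $t$, and a dot denotes $\partial_t$.
\item We treat the range $\ell$ of the interaction as a free parameter:
\[
w_N=\ell^{-2}w(\cdot/\ell),\qquad L=\log(1/\ell),\qquad 0<\ell\le\ell_0 .
\]
The number $\ell_0\le1/e$ is fixed in Lemma~\ref{lem:Hartree}. In particular $L\ge1$.
\item Constants $C$ depend only on $w,\varphi_0,T,E_0$. They do not depend on $N$ or $\ell$.
\end{itemize}

\section{Proof strategy}

After factoring out the condensate, we have to compare $\Phi$ with the solution of an equation $\ii\partial_t\Phi_N=\GN\Phi_N$. This flow is unitary, so it would suffice to show that $(\GN-\bH)\Phi$ is small in norm. That approach, taken in \cite{NN17}, is limited to small $\beta$. For singular interactions, $\GN-\bH$ is still small as a quadratic form on states with few excitations \cite{NN19}. We pass from a small form to a small norm by applying a resolvent to $\Phi$. As in \cite{NN17,BDN}, no energy estimate for $\Phi_N$ is used.

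\subsection{Reformulation of the Schr\"odinger equation}
Following \cite{LNSS}, we sort an $N$-body state by the number of particles outside the condensate. This gives a unitary map $U_N(t):\fH^N\to\id^{\le N}\cF_\perp(t)$ with
\begin{equation}\label{eq:UN}
U_N(t)^*(\psi^{(k)})_{k=0}^N=\sum_{k=0}^N\frac{\ad(u(t))^{N-k}}{\sqrt{(N-k)!}}\,\psi^{(k)} .
\end{equation}
Put $\Phi_N=U_N\Psi_N$. The generator of $\Phi_N$ was found in \cite{LNS}. We use the compact form of \cite[Section 2.2]{BPPS} and include its derivation. Define
\[
W(x,y)=w_N(x-y)-v(x)-v(y)+2\mu_N
\]
and, with $J_zg=g\otimes z$, the operators
\[
K_3=(q\otimes q)\,W J_u\,q,\qquad K_4=(q\otimes q)\,W\,(q\otimes q).
\]
Let $\bK_3=\int K_3(x,y;x')\ad_x\ad_ya_{x'}\dd x\dd y\dd x'$, and let $\bK_4$ act as $\sum_{j<k}(K_4)_{jk}$ on each $\fH^n$. We claim that $\ii\partial_t\Phi_N=\GN\Phi_N$, where
\begin{equation}\label{eq:GN}
\begin{split}
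\GN={}&\dG(h)+\dG(K_1)\frac{N-\cN}{N-1}+\frac{\bK_4}{N-1}\\
&+\Big(\bK_2\frac{\sqrt{(N-\cN)(N-\cN-1)}}{N-1}+\bK_3\frac{\sqrt{N-\cN}}{N-1}+\hc\Big).
\end{split}
\end{equation}

Indeed, let $S(t)$ be the propagator of $h(t)$ and $\bS=\bigoplus_nS^{\otimes n}$. Since $u(t)=S(t)\varphi_0$, formula \eqref{eq:UN} gives $\bS(t)^*U_N(t)=U_N(0)\bS(t)^*$. The operator
\[
\bW=H_N-\dG(h)=\frac1{N-1}\sum_{j<k}W(x_j,x_k)
\]
is bounded on $\fH^N$, and $\ii\partial_t(\bS^*\Psi_N)=\bS^*\bW\Psi_N$. Hence
\[
\ii\partial_t(\bS^*\Phi_N)=\bS^*\,U_N\bW U_N^*\,\Phi_N ,
\]
which is the equation with generator $\dG(h)+U_N\bW U_N^*$ in the interaction picture.

To compute $U_N\bW U_N^*$, take an orthonormal basis $(e_j)_{j\ge0}$ with $e_0=u$, put $a_j=a(e_j)$, and write
\[
\bW=\frac1{2(N-1)}\sum_{j,k,m,n}\langle e_j\otimes e_k,W e_m\otimes e_n\rangle\,\ad_j\ad_ka_ma_n .
\]
Since $\int W(x,y)|u(y)|^2\dd y=0$, the terms with $j=m=0$ or $k=n=0$ vanish. In the remaining terms with two zero indices, orthogonality allows us to replace $W$ by $w_N$. Thus
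\[
(N-1)\bW=\dG(K_1)\,\ad_0a_0+\big(\bK_2\,a_0a_0+\bK_3\,a_0+\hc\big)+\bK_4 .
\]
Acting on the $k$-th summand of \eqref{eq:UN}, $a_0$ removes one condensate particle and produces the factor $\sqrt{N-k}$. This proves \eqref{eq:GN}.

We regard \eqref{eq:GN} as an operator on the time-independent space $\cF^{\le N}$. There $\GN=\cT+\cV$ with $\cV(t)$ bounded and self-adjoint, and $\Phi_N$ evolves by the corresponding unitary propagator.

\subsection{Bogoliubov dynamics and the truncated generator}
All estimates are measured against the operator $\cK=\cT+\cN+L$. We write
\[
\|\psi\|_\pm=\|\cK^{\pm1/2}\psi\|,\qquad \|X\|_\form=\|\cK^{-1/2}X\cK^{-1/2}\|_\op .
\]
These are norms on $\cQ$, on $\cQ^*$, and on operators from $\cQ$ to $\cQ^*$. Note that $\|X^*\|_\form=\|X\|_\form$ and that functions of $\cN$ commute with $\cK$. Set $\bB=\bH-\cT$.

\begin{lem}[Bogoliubov dynamics]\label{lem:Bog}
There is a constant $C_1>0$ such that
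\begin{equation}\label{eq:B1}
\pm\bB\le\tfrac14\cT+C_1(\cN+L).
\end{equation}
For every real Lipschitz function $f$,
\begin{equation}\label{eq:B2}
\|\bB\|_\form+\|\dot\bB\|_\form\le C,\qquad
\|[\bB,f(\cN)]\|_\form\le C\|f'\|_{L^\infty}.
\end{equation}
Under \eqref{eq:init2}, the solution of \eqref{eq:Bog} satisfies
\begin{equation}\label{eq:kin}
\|\Phi(t)\|_+\le C\sqrt L .
\end{equation}
\end{lem}

\begin{lem}[Truncated generator]\label{lem:rem}
Let $1\le M\le N/L$ and $\cE=\id^{\le M}(\GN-\bH)\id^{\le M}$. Then
\begin{equation}\label{eq:E}
\|\cE\|_\form+\|\dot\cE\|_\form\le C\sqrt{ML/N}.
\end{equation}
On all of $\cF^{\le N}$ we have the crude bound $\|\cV\|_\op\le CN\ell^{-2}$.
\end{lem}

Bounds of this kind are due to \cite{NN19}, with $N^\varepsilon$ in place of $L$. The logarithmic versions of \eqref{eq:kin} and of the inequality \eqref{eq:log} below appear in \cite{Rei}.

\subsection{From the Bogoliubov to the full dynamics}
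Both theorems follow from the next estimate.

\begin{proposition}\label{prop:main}
Let $\Phi_0\in\cF_\perp(0)$ satisfy \eqref{eq:init2}, and let $\Phi_N(0)=\id^{\le N}\Phi_0$. Then, for all $N\ge2$, $\ell\le\ell_0$ and $t\in[0,T]$,
\[
\|\Phi_N(t)-\Phi(t)\|\le CL^{2/3}N^{-1/6}.
\]
\end{proposition}

To prove it, we insert into the many-body equation the vector
\[
\chi=\lambda(\cA+\lambda)^{-1}f(\cN)\Phi,\qquad \cA=\id^{\le M}\GN\id^{\le M},
\]
where $f$ cuts off at $M/2$ particles and $\lambda$ is a large multiple of $M$. The resolvent commutes with $\cA$ and maps $\cQ^*$ into $\cF$, so the form bounds above make $(\ii\partial_t-\cA)\chi$ small in norm. The operators $\cA$ and $\GN$ act differently on $\chi$ only near $\cN=M$. The Neumann series of the resolvent needs about $M/4$ steps to get there from $\cN\le M/2$, and each step gains a factor $1/2$. This gain outweighs the crude bound on $\cV$ for every $\beta$.

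Both devices are classical in other settings. Smoothing by $\lambda(\cA+\lambda)^{-1}$ is Yosida's regularization, and comparing evolutions through resolvents is the idea of the Trotter--Kato theorem \cite[Chapter IX]{Kato}. For the theory of time-dependent forms see \cite{Kis,BLP}. The decay in $\cN$ is an elementary case of the off-diagonal decay of resolvents \cite{CT,DMS}. Our contribution is to combine them in the construction of $\chi$.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:Hartree} treats the Hartree equation. Lemmas~\ref{lem:Bog} and~\ref{lem:rem} are proved in Section~\ref{sec:forms}, Proposition~\ref{prop:main} in Section~\ref{sec:resolvent}, and the theorems in Section~\ref{sec:end}.

\section{Uniform estimates for the Hartree evolution}\label{sec:Hartree}

As in \cite{BDN}, we compare $u$ with $\varphi$ by a continuity argument. Working in the algebra $H^2$ makes energy conservation unnecessary.

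\begin{lem}\label{lem:Hartree}
There is $\ell_0\in(0,1/e]$, depending on $w,\varphi_0,T$, such that for $\ell\le\ell_0$ we have $u\in C^1([0,T],H^2)$ and
\[
\|u\|_{H^2}+\|\dot u\|_{H^2}\le C,\qquad \|u-\varphi\|_{H^2}\le C\ell .
\]
\end{lem}

\begin{proof}
Write \eqref{eq:Hartree} and \eqref{eq:NLS} as $\ii\dot g=-\Delta g+F_\ell(g)$, where $\ell=0$ stands for the NLS. Convolution with $w_N$ or $b\delta$ has norm at most $\|w\|_{L^1}$ on $L^\infty$ and on $H^s$. Recall that $H^2\subset L^\infty$ and
\[
\|g_1g_2\|_{H^s}\le C\big(\|g_1\|_{L^\infty}\|g_2\|_{H^s}+\|g_1\|_{H^s}\|g_2\|_{L^\infty}\big),\qquad s=2,3,4 .
\]
So $F_\ell$ is Lipschitz on bounded subsets of $H^2$ and of $H^4$, uniformly in $\ell\ge0$. By the contraction principle, each solution $g\in\{u,\varphi\}$ stays continuous in $H^4$ as long as this norm stays bounded. Duhamel's formula, the product estimate and $\|g\|_{L^2}=1$ give
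\begin{equation}\label{eq:tame}
\|g(t)\|_{H^4}\le\|\varphi_0\|_{H^4}+C\int_0^t\|g(s)\|_{L^\infty}^2\|g(s)\|_{H^4}\dd s .
\end{equation}

On bounded subsets of $H^1$, the Brezis--Gallouet inequality \cite{BG} states that $\|g\|_{L^\infty}^2\le C\log(2+\|g\|_{H^2})$. As $\varphi$ is bounded in $H^1$ on $[0,T]$, \eqref{eq:tame} and the logarithmic Gr\"onwall lemma yield $\varphi\in C([0,T],H^4)$. Since $|\widehat w(\ell k)-\widehat w(0)|\le C\ell|k|$, it follows that
\[
\|F_\ell(\varphi)-F_0(\varphi)\|_{H^2}
\le C\big\|w_N*|\varphi|^2-b|\varphi|^2\big\|_{H^2}
\le C\ell\,\big\||\varphi|^2\big\|_{H^3}\le C\ell .
\]

As long as $\|u-\varphi\|_{H^2}\le1$, the function $u$ is bounded in $L^\infty$, hence in $H^4$ by \eqref{eq:tame}, and
\[
\|u(t)-\varphi(t)\|_{H^2}\le C\int_0^t\big(\|u(s)-\varphi(s)\|_{H^2}+\ell\big)\dd s .
\]
Gr\"onwall's lemma gives $\|u-\varphi\|_{H^2}\le C\ell$, which is at most $1/2$ if $\ell_0$ is small. By continuity, these bounds hold on all of $[0,T]$. The assertions about $\dot u$ now follow from the equation.
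\end{proof}

\section{Estimates of the generators}\label{sec:forms}

By Lemma~\ref{lem:Hartree}, the functions $u$, $v$, $\mu_N$, $W-w_N$ and their time derivatives are uniformly bounded. For fixed $N$, $\ell$ and $n$, the operators $\cV$ and $\id^{\le n}\bB\id^{\le n}$ are $C^1$ in $t$ in operator norm. Put $D=(1-\Delta)^{1/2}$, and let $D_1$ denote $D$ acting on the first variable.

\begin{lem}\label{lem:K}
Let $\|K_2\|_\op$ be the norm of the integral operator with kernel $K_2$. Then
\begin{gather*}
\|K_1\|_\op+\|K_2\|_\op\le C,\qquad
\|D_1^{-1}K_2\|_{L^2}+\|D_1^{-1}K_3\|_\op\le C\sqrt L,\\
\|D_1^{-1}K_4D_1^{-1}\|_\op\le CL .
\end{gather*}
The same bounds hold for $\dot K_1,\dots,\dot K_4$.
\end{lem}

\begin{proof}
The first bound is Young's inequality. For the others, split $g\in H^1$ into its parts $g_<$ and $g_>$ with frequencies below and above $1/\ell$. Then $\|g_>\|\le\ell\|Dg\|$, and the Cauchy--Schwarz inequality gives $\|g_<\|_{L^\infty}^2\le CL\|Dg\|^2$. Hence, for every $y$,
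\begin{equation}\label{eq:log}
\int|w_N(x-y)||g(x)|^2\dd x
\le C\|g_<\|_{L^\infty}^2+C\ell^{-2}\|g_>\|^2\le CL\|Dg\|^2 .
\end{equation}
Viewing $w_N$ as multiplication by $w_N(x-y)$, we therefore have
\[
\big\|D_1^{-1}|w_N|^{1/2}\big\|_\op\le C\sqrt L,\qquad
\big\||w_N|^{1/2}J_z\big\|_\op\le\|w\|_{L^1}^{1/2}\|z\|_{L^\infty},
\]
where the second inequality is immediate. Since $W-w_N$ and $\dot W$ are bounded, it follows for $X\in\{w_N,W,\dot W\}$ and $z\in\{u,\dot u\}$ that
\[
\|D_1^{-1}XJ_z\|_\op\le C\sqrt L,\qquad \|D_1^{-1}XD_1^{-1}\|_\op\le CL .
\]
The operators $DqD^{-1}$ and $D\dot qD^{-1}$ are uniformly bounded, because $u$ and $\dot u$ are bounded in $H^1$. So are their adjoints. The claimed bounds now follow from $K_2=(q\otimes q)w_NJ_uu$ and the definitions of $K_3$ and $K_4$. A time derivative replaces one factor $q$, $u$ or $W$ by $\dot q$, $\dot u$ or $\dot W$, and the same estimates apply to each resulting term.
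\end{proof}

\subsection{The quadratic terms}

\begin{proof}[Proof of Lemma~\ref{lem:Bog}]
Let $g_k(y)$ and $\widehat a_k$ be the unitary Fourier transforms in $x$ of $K_2(x,y)$ and $a_x$. By Plancherel's theorem, $\int|g_k\rangle\langle g_k|\dd k\le\|K_2\|_\op^2$. The commutation relations give $\|\ad(g)\phi\|\le\|a(g)\phi\|+\|g\|\|\phi\|$. For $\psi,\phi\in\cQ$ we thus obtain
\begin{align}
2|\langle\psi,\bK_2\phi\rangle|
&\le\int\|\widehat a_k\psi\|\,\big(\|a(g_k)\phi\|+\|g_k\|\|\phi\|\big)\dd k\nonumber\\
&\le\|K_2\|_\op\|\cN^{1/2}\psi\|\|\cN^{1/2}\phi\|+\|D_1^{-1}K_2\|_{L^2}\|\psi\|_+\|\phi\|\nonumber\\
&\le C\|\psi\|_+\|(\cN+L)^{1/2}\phi\| .\label{eq:pair}
\end{align}
The other part of $\bB$ satisfies $\pm\dG(v-\mu_N+K_1)\le C\cN$. Both estimates also hold for the time derivatives. Together with
\[
[\bB,f(\cN)]=\bK_2\big(f(\cN)-f(\cN+2)\big)-\hc,
\]
they give \eqref{eq:B1} and \eqref{eq:B2}.

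For \eqref{eq:kin} we use the energy argument of \cite{LNS,NN19}. The form $Z=\bH+(C_1+1)(\cN+L)$ satisfies $\frac34\cK\le Z\le C\cK$. By \eqref{eq:B2},
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}\langle\Phi,Z\Phi\rangle
=\big\langle\Phi,\big(\dot\bB+(C_1+1)\,\ii[\bB,\cN]\big)\Phi\big\rangle
\le C\langle\Phi,Z\Phi\rangle ,
\end{equation}
so $\|\Phi(t)\|_+^2\le C\|\Phi_0\|_+^2\le CL$.

To justify this computation, first replace $\bH$ by $\id^{\le n}\bH\id^{\le n}$ and $\Phi_0$ by $\id^{\le n}\Phi_0$. On $\cF^{\le n}$ the generator is a bounded $C^1$ perturbation of $\cT$. So data in the operator domain of $\cT$ give classical solutions \cite[Theorem X.70]{RS}, for which \eqref{eq:energy} holds. The resulting bound extends to data in $\cQ$ by density and is uniform in $n$. A weak-$*$ limit point in $L^\infty([0,T],\cQ)$, as $n\to\infty$, solves \eqref{eq:Bog}, as one sees by testing against vectors in $\cQ$ with finitely many particles. By uniqueness it equals $\Phi$.
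\end{proof}

\subsection{The cubic and quartic terms}

\begin{proof}[Proof of Lemma~\ref{lem:rem}]
By \eqref{eq:GN}, $\cE$ is the compression to $\cF^{\le M}$ of
\[
\dG(K_1)c_1(\cN)+\big(\bK_2c_2(\cN)+\bK_3c_3(\cN)+\hc\big)+\frac{\bK_4}{N-1}.
\]
The coefficients do not depend on $t$. On $\{0\le n\le M\}$ they satisfy $|c_1|,|c_2|\le2M/N$ and $|c_3|\le2/\sqrt N$.

Let $\phi,\phi'\in\fH^n\cap\cQ$ and $\psi\in\fH^{n+1}\cap\cQ$. By symmetry, $n\|\phi\|^2\le n\|D_1\phi\|^2\le\|\phi\|_+^2$. Lemma~\ref{lem:K} therefore gives
\begin{align*}
|\langle\psi,\bK_3\phi\rangle|&=n\sqrt{n+1}\,|\langle\psi,(K_3\otimes1)\phi\rangle|\le C\sqrt{nL}\,\|\psi\|_+\|\phi\|_+,\\
|\langle\phi',\bK_4\phi\rangle|&=\tfrac12n(n-1)\,|\langle\phi',(K_4\otimes1)\phi\rangle|\le CnL\,\|\phi'\|_+\|\phi\|_+ .
\end{align*}
We sum over $n\le M$ by the Cauchy--Schwarz inequality. For the quadratic terms we use $\|K_1\|_\op\le C$ and \eqref{eq:pair}. This yields
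\[
\|\cE\|_\form\le C\Big(\frac MN+\sqrt{\frac{ML}N}+\frac{ML}N\Big)\le C\sqrt{\frac{ML}N}.
\]
Replacing each $K_j$ by $\dot K_j$ gives the bound on $\dot\cE$.

Finally, $\|K_2\|_{L^2}$, $\|K_3\|_\op$ and $\|K_4\|_\op$ are at most $C\ell^{-2}$. So $\bK_j$ has norm at most $CN^{j/2}\ell^{-2}$ on $\cF^{\le N}$ for $j=2,3,4$, and \eqref{eq:GN} shows that $\|\cV\|_\op\le CN\ell^{-2}$.
\end{proof}

\section{From the Bogoliubov to the full dynamics}\label{sec:resolvent}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $M=\lfloor(N/L)^{1/3}\rfloor$. Since $\|\Phi_N-\Phi\|\le2$, we may assume that $L^4/N$ is smaller than a suitable constant. Then $M/L$ is as large as we wish. As $\sqrt{ML/N}\le1/M$, Lemma~\ref{lem:rem} lets us arrange that
\begin{equation}\label{eq:M}
20L\le M,\qquad N\le8M^4,\qquad \|\cE\|_\form+\|\dot\cE\|_\form\le\frac CM\le\frac14 .
\end{equation}
It suffices to prove that $\|\Phi_N-\Phi\|\le C\sqrt{L/M}$.

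\medskip
\noindent\textbf{Step 1: The resolvent.}
On $\cF^{\le M}$ consider
\[
\cA=\id^{\le M}\GN\id^{\le M}=\cT+\id^{\le M}\bB\id^{\le M}+\cE .
\]
By \eqref{eq:B2} and \eqref{eq:M}, $\|\cA\|_\form+\|\dot\cA\|_\form\le C$. Put $\lambda=(4C_1+2)M$ and $\Lambda=\cT+\lambda$. On $\cF^{\le M}$ we have $\cN+L\le2M$. Hence $\cK\le\Lambda$, and \eqref{eq:B1} and \eqref{eq:M} give $\pm(\cA-\cT)\le\frac12\Lambda$. The operator $Y=\Lambda^{-1/2}(\cA-\cT)\Lambda^{-1/2}$ thus has norm at most $1/2$, and
\begin{equation}\label{eq:Neumann}
R:=(\cA+\lambda)^{-1}=\sum_{j\ge0}\Lambda^{-1/2}(-Y)^j\Lambda^{-1/2}.
\end{equation}
For $\xi\in\id^{\le M}\cQ^*$ this gives $\|\Lambda^{1/2}R\xi\|\le2\|\xi\|_-$, and therefore
\begin{equation}\label{eq:R}
\|R\xi\|_+\le2\|\xi\|_-,\qquad \|R\xi\|\le2M^{-1/2}\|\xi\|_- .
\end{equation}

\medskip
\noindent\textbf{Step 2: The approximate solution.}
Let $f$ equal $1$ on $[0,M/4]$, vanish on $[M/2,\infty)$, and be affine in between. Set
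\[
\Theta=f(\cN)\Phi,\qquad \chi=\lambda R\Theta=\Theta-R\cA\Theta .
\]
By \eqref{eq:kin}, we have $\|\Theta\|_++\|\cA\Theta\|_-\le C\sqrt L$ and $\|\Phi-\Theta\|\le C\sqrt{L/M}$. So \eqref{eq:R} yields
\begin{equation}\label{eq:close}
\|\chi\|_+\le C\sqrt L,\qquad \|\chi-\Phi\|\le C\sqrt{L/M}.
\end{equation}
The vector $\bB\Theta$ has at most $M/2+2\le M$ particles. Hence \eqref{eq:Bog}, \eqref{eq:B2} and \eqref{eq:M} give
\[
r:=(\ii\partial_t-\cA)\Theta=[f(\cN),\bB]\Phi-\cE\Theta,
\qquad \|r\|_-\le C\sqrt L/M .
\]
Now $R$ commutes with $\cA$, and $\dot R=-R\dot\cA R$. Consequently
\[
(\ii\partial_t-\cA)\chi=R\big(\lambda r-\ii\dot\cA\chi\big).
\]
Both $\|\lambda r\|_-$ and $\|\dot\cA\chi\|_-$ are at most $C\sqrt L$, so \eqref{eq:R} gives
\begin{equation}\label{eq:res}
\|(\ii\partial_t-\cA)\chi\|\le C\sqrt{L/M}.
\end{equation}

These derivatives exist for almost every $t$. Indeed, $\Theta$ is Lipschitz with values in $\cQ^*$, and $R$ is $C^1$ as an operator from $\id^{\le M}\cQ^*$ to $\cQ$, so $\chi$ is Lipschitz with values in $\cF$. Moreover, $\cA\chi=\lambda(\Theta-\chi)$ shows that $\chi$ is continuous with values in the operator domain of $\cT$.

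\medskip
\noindent\textbf{Step 3: Removing the truncation.}
The operators $\cV$ and $Y$ change the particle number by at most two, and $\Lambda$ preserves it. Thus
\[
(\GN-\cA)\chi=\id^{>M}\,\cV\,\id^{>M-2}\chi .
\]
Since $\Theta\in\cF^{\le M/2}$, the $j$-th term of \eqref{eq:Neumann} contributes to $\id^{>M-2}\chi$ only if $M/2+2j>M-2$. Using $\Lambda\ge\lambda$ and $\|\Theta\|\le1$, we find
\[
\|\id^{>M-2}\chi\|\le\sum_{j>M/4-1}2^{-j}\le4\cdot2^{-M/4}.
\]
The crude bound $\|\cV\|_\op\le CNe^{2L}$ and \eqref{eq:M} now imply
\begin{equation}\label{eq:leak}
\|(\GN-\cA)\chi\|\le CM^4e^{M/10}\,2^{-M/4}\le CM^{-1/2}.
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
The propagator of $\GN$ is unitary on $\cF^{\le N}$, so Duhamel's formula gives
\[
\|\Phi_N(t)-\chi(t)\|\le\|\Phi_N(0)-\chi(0)\|+\int_0^t\|(\ii\partial_s-\GN(s))\chi(s)\|\dd s .
\]
This does not require $\chi(t)$ to lie in $\cF_\perp(t)$. We have $\|\Phi_N(0)-\Phi_0\|\le\sqrt{E_0/N}$. By \eqref{eq:close}, \eqref{eq:res} and \eqref{eq:leak}, the right side is therefore at most $C\sqrt{L/M}$. One more use of \eqref{eq:close} replaces $\chi(t)$ by $\Phi(t)$.
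\end{proof}

\section{Conclusion of the main theorems}\label{sec:end}

Take $\ell=N^{-\beta}$, so that $L=\beta\log N$. It is enough to prove the estimates with a constant that is uniform on each $[0,T]$, because a locally bounded function on $[0,\Tmax)$ has a continuous majorant. We may also assume $\ell\le\ell_0$. This excludes only finitely many $N$, and the left sides of \eqref{eq:thm1} and \eqref{eq:thm2} never exceed $2$.

\subsection{Proof of Theorem~\ref{thm:2}}
By \eqref{eq:UN}, $U_N\Psi_N^{\rm Bog}=\id^{\le N}\Phi$. Hence $\Phi_N(0)=\id^{\le N}\Phi_0$ and
\[
\|\Psi_N-\Psi_N^{\rm Bog}\|=\|\id^{\le N}(\Phi_N-\Phi)\|\le CL^{2/3}N^{-1/6}
\]
by Proposition~\ref{prop:main}. \qed

\subsection{Proof of Theorem~\ref{thm:1}}
The deduction is standard; compare \cite[Corollary 2]{LNS}. Put $\Phi_0=U_N(0)\Psi_{N,0}$. An operator of the form $\dG(qXq)$ commutes with $\ad(u)$, so by \eqref{eq:UN} it has the same expectation in $\Psi_N$ and in $\Phi_N$. With $X=1-\Delta$ and $t=0$, this turns \eqref{eq:init1} into \eqref{eq:init2}. Our constants depend on $\Phi_0$ only through $E_0$, so Proposition~\ref{prop:main} applies even though $\Phi_0$ depends on $N$.

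Write $\gamma=\gamma^{(1)}_{\Psi_N(t)}$. Taking $X=1$ and using \eqref{eq:kin}, we get
\[
\sqrt{\Tr(q\gamma)}=\|(\cN/N)^{1/2}\Phi_N\|
\le\|\Phi_N-\Phi\|+N^{-1/2}\|\Phi\|_+\le CL^{2/3}N^{-1/6}.
\]
For a unit vector $g$ one has $\Tr\big||g\rangle\langle g|-|u\rangle\langle u|\big|=2\|qg\|\le2\|g-u\|$. We apply this to $\varphi$ and to the eigenvectors of $\gamma$. Jensen's inequality and Lemma~\ref{lem:Hartree} then give
\[
\Tr\big|\gamma-|\varphi\rangle\langle\varphi|\big|
\le2\sqrt{\Tr(q\gamma)}+2\|u-\varphi\|\le C\big(L^{2/3}N^{-1/6}+\ell\big),
\]
which is \eqref{eq:thm1}. \qed

\medskip
The same two arguments with $\ell=e^{-N^\kappa}$ and $L=N^\kappa$ prove Remark~\ref{rem:exp}.

\end{document}
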